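\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\cell}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\title[Optimal Tail Bounds for Graph Distances in Scale-Free Percolation]{Optimal Tail Bounds for Graph Distances in Scale-Free Percolation and a Non-Universal Exponent at $\tau=3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study graph distances in scale-free percolation with long-range parameter $\alpha\in(1,2)$ and power-law exponent $\tau\ge3$. For $\tau>3$, Lakis, Lengler, Petrova and Schiller bounded the probability that two vertices are within $k$ steps of each other, and Chatterjee, Dey and Kim recently showed that typical distances are polylogarithmic with exponent $\Delta=1/\log_2(2/\alpha)$. We determine this probability from above and below, for all $\tau>3$, all $k\ge2$ and all pairs of vertices, up to factors polynomial in $k$ and in the logarithm of the geometric distance.

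We then extend the tail bound to $\tau=3$, where the exponent depends on the edge density $\lambda$. It is smaller than $\Delta$ for every $\lambda>0$. For small $\lambda$ we identify it exactly, and it equals $\Delta-(c+o(1))\lambda^{2/\alpha}$ with an explicit $c>0$. For large $\lambda$, distances are logarithmic.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

\emph{Scale-free percolation} (SFP)~\cite{DHH} is a model for networks that have both a geometry and power-law degrees. Its graph distances are governed by the power-law exponent $\tau$ and the long-range parameter $\alpha$. Throughout this paper $\alpha\in(1,2)$. Distances are doubly logarithmic for $\tau\in(2,3)$~\cite{DHH}. For every $\tau$, comparison with long-range percolation gives $d_G(x,y)=O((\log|x-y|)^{\Delta})$ with high probability (w.h.p.), where $\Delta=\Delta(\alpha)=1/\log_2(2/\alpha)$~\cite{B04,BL}.

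Lower bounds for $\tau>3$ were improved in several steps. After work of Hao and Heydenreich~\cite{HH}, Lakis, Lengler, Petrova and Schiller~\cite{LLPS} proved a tail bound of the form
\begin{equation}\label{eq:LLPS}
\PP(d_G(x,y)\le k)\le C|x-y|^{-\alpha'd}\exp\big(Ck^{1/\Delta(\alpha')}\big),\qquad \alpha'=\min\{\alpha,\tau-2-\eps\}
\end{equation}
(see the appendix for the power of $|x-y|$). They conjectured that $\Delta(\alpha)$ is the right exponent for all $\tau>3$. Chatterjee, Dey and Kim~\cite[Corollary~1.12]{CDK} confirmed this by showing $d_G(x,y)\ge(\log|x-y|)^{\Delta-o(1)}$. At $\tau=3$ they obtained $d_G(x,y)\ge c\log|x-y|$.

Two questions remain: what is the true size of the probability in~\eqref{eq:LLPS}, and what is the exponent at $\tau=3$? We answer the first for all $\tau>3$, and the second for all sufficiently small and all sufficiently large edge densities. For small densities, the exponent is neither $1$ nor $\Delta$. By contrast, the first passage model of~\cite{CDK} has logarithmic passage times on the corresponding boundary \cite[Theorem~1.11(iii)]{CDK}.

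Section~\ref{sec:edge} contains the inequality behind both tail bounds, and Section~\ref{sec:finite} treats $\tau>3$. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and lower bounds on distances at $\tau=3$.

\subsection{Preliminaries and Random Graph Models}
We write $\|z\|:=|z|^d$, where $|\cdot|$ is the Euclidean norm, and $n:=\|x-y\|$ for the two vertices under consideration.

\medskip\noindent\textbf{Scale-Free Percolation.}
We use the parameterization of~\cite{LLPS}. The vertices $v\in\ZZ^d$ have independent weights with $\PP(w_v\ge z)=z^{1-\tau}$ for $z\ge1$. All grid edges are present. Given the weights, every other pair is joined independently with probability
\[
p_{vv'}=\min\big\{1,\lambda\,(w_vw_{v'}/\|v-v'\|)^\alpha\big\}.
\]

\medskip\noindent\textbf{The Scaling Limit at $\tau=3$.}
Let $\kappa=\lambda^{1/\alpha}$. The vertices of the graph $\Gamma$ form a Poisson process on $\RR^d\times(0,\infty)$ with intensity $dx\,2\kappa z^{-3}dz$. Two points $(x,z),(x',z')$ are joined independently with probability $\min\{1,(zz'/\|x-x'\|)^\alpha\}$. The law of $\Gamma$ is invariant under the maps $(x,z)\mapsto(L^{2/d}x+x_0,Lz)$. For $\tau=3$, the graph on the points $(W^{-2/d}v,\sqrt\kappa\,w_v/W)$ converges to $\Gamma$ on compact sets as $W\to\infty$, by the Poisson limit theorem.

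A \emph{cell} of level $L$ is a set $\cell(x,L)=(x+[0,L^{2/d}/\sqrt d\,]^d)\times[L,2L)$. Its points form a clique. For $L=2,4,8,\dots$ let
\[
\pi(L)=\sup_x\PP\big(\cell(0,1)\text{ is connected to }\cell(x,L)\text{ in }\Gamma\big).
\]
Invariance and the Harris inequality give $\pi(LL')\ge\pi(L)\pi(L')$. By Fekete's lemma there is a number $\eps_\lambda\le1$ with
\begin{equation}\label{eq:epslambda}
\pi(L)=L^{-1+\eps_\lambda+o(1)}\qquad\text{and}\qquad\pi(L)\le L^{-1+\eps_\lambda}\ \text{ for all }L.
\end{equation}
Exponents of this kind are familiar from nonunimodular percolation~\cite{Hut}.

\subsection{Our results}

\begin{thm}[Optimal Tail Bound for $\tau>3$]\label{thm:A}
Let $\alpha\in(1,2)$, $\tau>3$ and $\lambda>0$. There are a constant $C$ and a concave function $\psi$ on $[0,\infty)$, positive on $(0,\infty)$ and satisfying $\psi(2t)=\frac2\alpha\psi(t)$, with the following property. Put
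\[
\chi(k)=\max_{0\le t\le k}\big(\psi(t)+(\tau-2)\psi(k-t)\big),\qquad
\Pi(n,k)=\min\Big\{1,\ \frac{e^{\alpha^2\psi(k)}}{n^{\alpha}}+\frac{e^{\chi(k)}}{n^{\tau-2}}\Big\}.
\]
Then for all $x\ne y$ and all $k\ge2$, with $n=|x-y|^d$,
\[
k^{-C}\,\Pi(n,k)\le\PP(d_G(x,y)\le k)\le k^{C}\log^2(n+2)\,\Pi(n,k).
\]
\end{thm}

Both $\psi(k)$ and $\chi(k)$ are $\Theta(k^{1/\Delta})$, and the same functions appear in the two bounds. The first term of $\Pi$ comes from one long edge between two balls of typical size. The second comes from one exceptionally heavy vertex, and it dominates at large distances if $\tau-2<\alpha$. In particular, the theorem removes the $o(1)$ from the exponent in the w.h.p.\ lower bound on distances.

For $\tau=3$ we need a one-parameter family of exponents. For $0\le\eps<\alpha-1$, define $\Delta_\eps>1$ by
\begin{equation}\label{eq:Deltaeps}
(1+\eps)^q+(1-\eps)^q=\alpha^q,\qquad \frac1q+\frac1{\Delta_\eps}=1.
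\end{equation}
It decreases strictly and continuously from $\Delta_0=\Delta$ to $1$. We set $\Delta_\eps=1$ for $\eps\ge\alpha-1$. Finally, let $\eps_*=2\omega_d\frac{\alpha}{\alpha-1}\lambda^{1/\alpha}$, where $\omega_d$ is the volume of the unit ball.

\begin{thm}[Tail Bound for $\tau=3$]\label{thm:B}
Let $\alpha\in(1,2)$ and $\tau=3$. There is $\lambda_0=\lambda_0(\alpha,d)>0$ such that for $\lambda\le\lambda_0$ and every $\eps>\eps_\lambda$ there is a constant $A$ with
\[
\PP(d_G(x,y)\le k)\le|x-y|^{-(1-\eps)d}\exp\big(Ak^{1/\Delta_\eps}\big)\qquad\text{for all }x\ne y\text{ and }k\ge1.
\]
Moreover, $\eps_\lambda=(1+o(1))\eps_*$ as $\lambda\to0$.
\end{thm}

\begin{thm}[Short Paths for $\tau=3$]\label{thm:C}
Let $\alpha\in(1,2)$, $\tau=3$ and $\lambda>0$. Then $\eps_\lambda>0$, so that $\Delta_{\eps_\lambda}<\Delta$, and w.h.p.\ $d_G(x,y)\le(\log|x-y|)^{\Delta_{\eps_\lambda}+o(1)}$. If $\eps_\lambda>\alpha-1$, which holds for all large $\lambda$, then w.h.p.\ $d_G(x,y)=O(\log|x-y|)$.
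\end{thm}

These two theorems and a Taylor expansion of~\eqref{eq:Deltaeps} give the following.

\begin{corollary}[Typical Graph Distances for $\tau=3$]
For $\tau=3$ and $\lambda\le\lambda_0$, w.h.p.\ $d_G(x,y)=(\log|x-y|)^{\Delta_{\eps_\lambda}+o(1)}$. As $\lambda\to0$,
\[
\Delta_{\eps_\lambda}=\Delta-(1+o(1))\,\frac{2\omega_d^2\alpha^2\Delta^2}{(\alpha-1)^2(\Delta-1)\log2}\,\lambda^{2/\alpha}.
\]
\end{corollary}

We conjecture that $\Delta_{\eps_\lambda}$ is the exponent for every $\lambda$. For intermediate $\lambda$ we prove only the upper bound. Table~\ref{tab} gives an overview.

\begin{table}[ht]
\small\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\toprule
Regime & Earlier work & This paper\\
\midrule
$\tau>3$, tail & upper bound~\eqref{eq:LLPS} & \textbf{matching bounds}\\
$\tau=3$, any $\lambda$ & exponent in $[1,\Delta]$ \cite{BL,CDK} & \textbf{\boldmath exponent at most $\Delta_{\eps_\lambda}<\Delta$}\\
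$\tau=3$, small $\lambda$ & exponent in $[1,\Delta]$ & \textbf{\boldmath exponent equal to $\Delta_{\eps_\lambda}>1$}\\
$\tau=3$, large $\lambda$ & $\Omega(\log|x-y|)$ \cite{CDK} & \textbf{\boldmath $O(\log|x-y|)$}\\
\bottomrule
\end{tabular}
\medskip
\caption{Graph distances in SFP with $\alpha\in(1,2)$.}\label{tab}
\end{table}

\noindent\textbf{Ideas from Earlier Work.}
Cutting a path at a long edge goes back to Trapman~\cite{T} and Biskup~\cite{B11} and was adapted to SFP in~\cite{LLPS}. In~\cite{CDK} it is combined with a truncation of the weights at the ends of that edge. We apply it to the $\ell^\alpha$-norm of the weights in a ball. Self-similar profiles like $\psi$ appear for long-range percolation in~\cite{BL,BK}. Paths without shortcuts and their decomposition at record weights are due to Gracar, L\"uchtrath and M\"orters~\cite{GLM}, and a record decomposition is also used in~\cite{CDK}.

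\medskip\noindent\textbf{Asymptotics and Probability Theory.}
The constants $c,C>0$ may change from line to line. They depend only on the model parameters and on exponents that have been fixed. Notation introduced in Sections~\ref{sec:finite}--\ref{sec:lower} is local to its section. Besides textbook facts, we use two results.
\begin{itemize}
\item Long-range percolation with grid edges and connection probability $1-\exp(-\lambda|x-y|^{-\alpha d})$ has distances at most $C(\log|x-y|)^\Delta$ w.h.p.\ \cite[Theorem~1.1]{BL}. SFP dominates this model.
\item The BKR inequality~\cite{AGH}: on a countable product of copies of $[0,1]$, the probability that events $E_1,\dots,E_j$ are certified by pairwise disjoint finite sets of coordinates is at most $\prod_i\PP(E_i)$. We use one coordinate for each weight and one for each pair of vertices.
\end{itemize}

\section{Cutting a Geodesic at a Long Edge}\label{sec:edge}

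This section uses only that the weights are i.i.d.\ and at least $1$ with $\PP(w_v\ge z)\le Cz^{1-\tau}$, and that $p_{vv'}\le C(w_vw_{v'}/\|v-v'\|)^\alpha$ is nondecreasing in the weights.

The \emph{effective weight} of a set $A$ is $R(A)=(\sum_{v\in A}w_v^\alpha)^{1/\alpha}$. Let $\B(x,k)$ be the ball of radius $k$ around the root $x$ in the graph metric, and let $R_k=R(\B(x,k))$. Define $R_k^U$ in the same way with $\min\{w_v,U\}$ in place of $w_v$, and let $M_k$ be the largest weight in $\B(x,k)$. We write $\PP_w$ if the root is given weight $w$, and put
\[
F_k(w,U)=\EE_wR_k^U,\qquad F_k(w)=\EE_wR_k,\qquad Q_k(w,U)=\PP_w(M_k\ge U).
\]
These are nondecreasing in $k$ and $w$. For $u\in\{1,2,4,\dots\}$, \emph{class} $u$ consists of the vertices with weight in $(u/2,u]$. Sums over classes range over these values of $u$.

We use the following \emph{Markov property}. Explore $\B(x,t)$ by breadth-first search, revealing its weights and all pairs with an endpoint in $\B(x,t-1)$. The weights outside $\B(x,t)$ remain independent. The law of each is tilted by a nonincreasing function, so it becomes stochastically smaller. The unexamined pairs still form edges independently according to $p$. Hence the unexplored graph is dominated by a fresh copy.

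Let $\mathcal E_{t,s}(y;r,U,U')$ be the event that $d_G(x,y)=t+s+1$ and that the $(t+1)$-st edge $vv'$ of some geodesic from $x$ to $y$ satisfies $\|v-v'\|\ge r$, $w_v\le U$ and $w_{v'}\le U'$.

\begin{lemma}[Long Edge Inequality]\label{lem:edge}
Let $R,R'$ be independent, distributed as $R_t^U$ under $\PP_{w_x}$ and as $R_s^{U'}$ under $\PP_{w_y}$. Then
\[
\PP\big(\mathcal E_{t,s}(y;r,U,U')\mid w_x,w_y\big)\le\EE\min\{1,(CRR'/r)^\alpha\}.
\]
\end{lemma}

\begin{proof}
Explore the $t$-ball $A$ of $x$ in $G-y$, and then the $s$-ball $A'$ of $y$ in $G-A$. By the Markov property, their capped effective weights are jointly dominated by $(R,R')$. On the event in question, $v$ lies in the last layer of $A$ and $v'\in A'$. No such pair has been examined, and a union bound over these pairs gives the claim.
\end{proof}

A path of at most $k$ edges from $x$ to $y$ has an edge $vv'$ with $\|v-v'\|\ge n/k^d$. So, with independent $R_t$ and $R_s'$ as in the lemma,
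\begin{equation}\label{eq:twopoint}
\PP(d_G(x,y)\le k\mid w_x,w_y)\le\sum_{t+s<k}\EE\min\{1,(Ck^dR_tR'_s/n)^\alpha\}.
\end{equation}
Let $Z_{t,s}(u;U,U')$ be the number of $y$ in class $u$ for which $\mathcal E_{t,s}(y;\|x-y\|/(t+s+1)^d,U,U')$ holds, and let $Z_{t,s}(u)=Z_{t,s}(u;\infty,\infty)$. Every vertex of $\B(x,k)\setminus\{x\}$ is counted by some $Z_{t,s}(u)$ with $t+s<k$. Since $\sum_{z\ne0}\min\{1,(a/\|z\|)^\alpha\}\le Ca$ for all $a>0$, summing the lemma over $y$ gives
\begin{equation}\label{eq:count}
\EE_wZ_{t,s}(u;U,U')\le C(t+s+1)^d\,u^{1-\tau}F_t(w,U)F_s(u,U').
\end{equation}

\section{Matching Tail Bounds for $\tau>3$}\label{sec:finite}

We write $a\lesssim b$ if $a\le(k+2)^Cb$. Put $q=\tau-2>1$ and $\sigma=\tau-1-\alpha>2-\alpha$, and fix $p\in(1,\min\{\alpha,q\})$. Define
\[
\gamma_k(u)=u^{-\sigma}(F_k(u)-2u)_+,\qquad S_k=1+\sum_u\gamma_k(u),\qquad H_k=\max_{t+s<k}(S_tS_s)^{1/\alpha},\quad H_0=1.
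\]
The sequence $S_k$ is nondecreasing and $S_0=1$. We first show that it obeys a closed recursion. We then show that balls really grow as fast as $S_k$ allows.

\subsection{The recursion}

\begin{lemma}\label{lem:rec}
We have $S_k\lesssim H_k$, $\gamma_k(u)\lesssim u^{-c}H_k$ and $(\EE_wR_k^p)^{1/p}\lesssim w^CH_k$.
\end{lemma}

\begin{proof}
By monotonicity we may take $w$ to be a power of two. For $t+s<k$, \eqref{eq:count} gives
\begin{equation}\label{eq:split}
\EE_wZ_{t,s}(u)\lesssim F_t(w)\big(u^{-\alpha}\gamma_s(u)+u^{-q}\big).
\end{equation}
Let $X$ be the sum of $u^\alpha Z_{t,s}(u)$ over those $(t,s,u)$ for which the first term in the bracket is the larger one, and let $Y$ be the sum over the others. Then $R_k^\alpha\le w^\alpha+X+Y$ and $\EE_wX\lesssim\max_{t+s<k}F_t(w)S_s$. By subadditivity of $z\mapsto z^{p/\alpha}$, we have $\EE_wY^{p/\alpha}\lesssim F_{k-1}(w)\sum_uu^{p-q}$. Hence
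\begin{align}
(\EE_wR_k^p)^{1/p}-w&\lesssim\max_{t+s<k}(F_t(w)S_s)^{1/\alpha}+F_{k-1}(w)^{1/p}\label{eq:pnorm}\\
&\lesssim w^{\sigma/\alpha}H_k+(w^\sigma S_{k-1})^{1/p}+(wS_{k-1})^{1/\alpha}+w^{1/p},\notag
\end{align}
where we used $F_t(w)\le2w+w^\sigma S_t$. Including its hidden factor, the last term exceeds $w/2$ only if $w\lesssim1$. The third term exceeds $w/2$ only if $w\lesssim S_{k-1}^{1/(\alpha-1)}$. In that case it is $\lesssim w^{\sigma'}S_{k-1}^{(1-\sigma')/(\alpha-1)}$ for a fixed $\sigma'\in(2-\alpha,\min\{\sigma,1/\alpha\})$, and the exponent of $S_{k-1}$ is less than $1$. Therefore
\[
\gamma_k(w)\lesssim w^{-c}\big(H_k+S_{k-1}^{1-c}\big).
\]
By induction $S_k$ is finite, and $S_k\lesssim H_k+S_k^{1-c}$. This gives $S_k\lesssim H_k$, and the other claims follow.
\end{proof}

By the lemma and induction, $\log S_k\le Ck$. So $k\mapsto\log S_k$ has a least concave majorant $g$ on $[0,\infty)$, which is nondecreasing and Lipschitz. We have $\alpha\log H_k\le2g(k/2)$, and therefore
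\begin{equation}\label{eq:grec}
\alpha g(t)\le2g(t/2)+C\log(t+2),
\end{equation}
because the right side is concave and majorizes $\alpha\log S_k$.

As $\alpha<2$, the function $\tilde g(t)=g(t)+C'\log(t+2)+C''$ satisfies $\alpha\tilde g(2t)\le2\tilde g(t)$ for suitable constants. Hence the limit
\[
\psi(t)=\lim_{j\to\infty}(\alpha/2)^jg(2^jt)
\]
exists. It is concave, and $\psi(2t)=\frac2\alpha\psi(t)$. With a random root weight, $\EE R_k\le CS_k$, so~\eqref{eq:twopoint} gives $\PP(d_G(x,y)\le k)\lesssim S_k^2/n$. The upper bound of~\cite{BL} then forces $\psi>0$ on $(0,\infty)$. The convergence is uniform on $[1,2]$, so $g(t)\sim\psi(t)=\Theta(t^{1/\Delta})$. In particular, as $s\to\infty$,
\begin{equation}\label{eq:H}
H_s\le e^{(1+o(1))g(s)},\qquad\max_{t+t'\le s}H_tH_{t'}\le e^{\frac4\alpha g(s/4)}=e^{(\alpha+o(1))g(s)}.
\end{equation}

An integer $s$ is a \emph{contact point} if $g(s)=\log S_s$. The function $g$ is linear on intervals without contact points. Since $\psi'(2t)=\psi'(t)/\alpha>0$ almost everywhere, $\psi$ is not linear on any interval $[t,t']$ with $t'>2t$. By rescaling, there are infinitely many contact points, and consecutive ones have ratio at most $2+o(1)$.

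\subsection{Growth of a ball inside a cube}
Fix $\beta\in(\alpha,1+\alpha/2)$.

\begin{lemma}[Localization]\label{lem:loc}
Let $s\to\infty$ through contact points, and write $S=S_s$. Let $A(y)$ be the set of vertices reachable from $y$ in at most $s$ steps inside the cube of volume $S^\beta$ centred at $y$. There are $u=S^{o(1)}$ and $r=S^{1+o(1)}$ with
\[
\PP\big(w_y\ge u,\ R(A(y))\ge r\big)\ge s^{-C}\frac{S}{u^\alpha r}.
\]
\end{lemma}

\begin{proof}
Polynomials in $s$ are $S^{o(1)}$. By Lemma~\ref{lem:rec} and~\eqref{eq:H}, $\gamma_s(u)\le u^{-c}S^{1+o(1)}$. So half of $S$ comes from $O(s)$ classes $u=S^{o(1)}$, and one of them has $F_s(u)\ge s^{-C}u^\sigma S$. Give $y$ this weight $u$. We claim that $\EE_uR(\B(y,s)\setminus A(y))\le S^{1-c}$.

Fix a small $\eta>0$. By the computation leading to~\eqref{eq:pnorm}, the vertices of $\B(y,s)$ in classes $v>S^\eta$ have expected effective weight at most
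\[
s^C\max_{t+t'<s}\Big(F_t(u)\sum_{v>S^\eta}\gamma_{t'}(v)\Big)^{1/\alpha}+s^CF_s(u)^{1/p}\le S^{1-c\eta+o(1)}+S^{1/p+o(1)}.
\]
Now let $v\le S^\eta$ and $\Lambda=S^{(\alpha+\beta)/2}$. A geodesic from $y$ to $z\in\B(y,s)\setminus A(y)$ has an edge with $\|\cdot\|\ge\max\{\Lambda,\|y-z\|/s^d\}$. Apply Lemma~\ref{lem:edge}, use $\min\{1,a^\alpha\}\le a^p$, and sum over $z$. By Lemma~\ref{lem:rec} and~\eqref{eq:H}, the expected number of such $z$ in class $v$ is at most
\[
\Lambda^{1-p}v^CS^{\alpha p+o(1)}\le S^{\alpha-(p-1)(\beta-\alpha)/2+C\eta+o(1)}.
\]
For small $\eta$, the claim follows by Jensen's inequality.

Thus $\EE_uR(A(y))\ge s^{-C}u^\sigma S$, while $(\EE_uR_s^p)^{1/p}\le S^{1+o(1)}$. Half of this expectation therefore comes from values of size $S^{1+o(1)}$, which lie in $O(s)$ dyadic ranges. So some $r=S^{1+o(1)}$ has $r\,\PP_u(R(A(y))\ge r)\ge s^{-C}u^\sigma S$. It remains to use monotonicity in $w_y$ and $\PP(w_y\ge u)=u^{-\alpha-\sigma}$.
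\end{proof}

\begin{lemma}[Growth]\label{lem:growth}
Let $\rho_k=(k+2)^{-C_1}e^{g(k)}$ with $C_1$ large. Consider the cube of volume $e^{\beta g(k)}$ with lowest corner $x$. Let $\mathcal G_k$ be the event that the vertices reachable from $x$ in at most $k$ steps inside this cube have effective weight at least $\rho_k$. Then $\PP(\mathcal G_k)\gtrsim1$. Moreover, $g(t)=\psi(t)+O(\log(t+2))$.
\end{lemma}

\begin{proof}
Each $\mathcal G_k$ has positive probability, since $w_x$ may be large. So let $k$ be large. Of the two consecutive contact points around $(k-1)/2$, let $s$ be the nearer one, and put $t=k-1-s$. Then $t$ also lies between these two points. Hence $t\le3k/4$, and
\[
g(t)+g(s)=2g\big(\tfrac{k-1}2\big)\ge(1+\alpha/2-o(1))\max\{g(t),g(s)\}.
\]
Take $u,r$ from Lemma~\ref{lem:loc}, call the probability in that lemma $\varpi$, and put $N=\rho_tr$. Since $\varpi=S_s^{-o(1)}$ and $\alpha<\beta<1+\alpha/2$,
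\[
e^{\beta g(t)}=o(N),\qquad S_s^\beta=o(\varpi N),\qquad N=o(e^{\beta g(k)}).
\]

Reveal the cube of $\mathcal G_t$. Suppose that $\mathcal G_t$ holds, and let $A$ be the set reached. Place a disjoint cube of volume $N$ next to it. A site $y$ in the central part of the new cube is \emph{successful} if it satisfies the event of Lemma~\ref{lem:loc} and there is an edge between $A(y)$ and $A$. Given the first condition, the second has probability at least $c$, because $R(A)R(A(y))\ge N$ and all relevant pairs have $\|\cdot\|\le CN$. The success of $y$ is independent of that of all but $CS_s^\beta$ other sites. By Chebyshev's inequality, there are at least $c\varpi N$ successful sites with probability at least $1/2$. They are within $k$ steps of $x$, and their effective weight $R$ satisfies
\begin{equation}\label{eq:gain}
R^\alpha\ge c\varpi Nu^\alpha\ge(k+2)^{-C-C_1}e^{2g(k/2)},
\end{equation}
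with $C$ independent of $C_1$. By~\eqref{eq:grec}, this is at least $\rho_k^\alpha$ if $(\alpha-1)C_1$ is large. Hence $\PP(\mathcal G_k)\ge\PP(\mathcal G_t)/2$, and $O(\log k)$ iterations prove the first claim.

Now~\eqref{eq:gain} holds with probability $\gtrsim1$, whereas $\EE R_k\le Ce^{g(k)}$. Together with~\eqref{eq:grec}, this gives $|\alpha g(t)-2g(t/2)|\le C\log(t+2)$. Summing the differences of the sequence that defines $\psi$ proves the second claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
\emph{Upper bound.} Average~\eqref{eq:split} over the root weight and include the root in $Y$. For $t<k$ we obtain $R_t^\alpha\le X+Y$ with $Y=\sum_uu^\alpha N_u$, where the $N_u$ are integer-valued and
\[
\EE X\lesssim e^{\alpha\psi(t)},\qquad\EE N_u\lesssim e^{\psi(t)}u^{-q}.
\]
Decompose $(R_s')^\alpha\le X'+Y'$ in the same way and expand the product in~\eqref{eq:twopoint}. The term $XX'$ contributes $\lesssim e^{\alpha^2\psi(k)}n^{-\alpha}$, because $\psi(t)+\psi(s)\le2\psi(k/2)=\alpha\psi(k)$. If $q>\alpha$, then $\EE Y\lesssim e^{\psi(t)}$ and the other terms obey the same bound. If $q\le\alpha$, put $q'=q-1/\log(n+2)$. Then
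\[
\EE X^{q'/\alpha}\lesssim e^{q\psi(t)},\qquad\EE Y^{q'/\alpha}\le\sum_uu^{q'}\EE N_u\lesssim e^{\psi(t)}\log(n+2).
\]
Using $\min\{1,a\}\le a^{q'/\alpha}$, the other three terms contribute $\lesssim e^{\chi(k)}n^{-q}\log^2(n+2)$.

\smallskip
\emph{Lower bound.} For bounded $n$ the edge $xy$ suffices, so let $n$ be large. By symmetry assume $x_1-y_1\ge|x-y|/\sqrt d$. Apply Lemma~\ref{lem:growth} at $x$ with time $t$, and its mirror image at $y$ with time $s$. The two cubes are disjoint and avoid the slab $\{z:y_1<z_1<x_1\}$. With probability $\gtrsim1$ we obtain sets $A,A'$ with $R(A)\gtrsim e^{\psi(t)}$ and $R(A')\gtrsim e^{\psi(s)}$.

First take $t=s=\lfloor(k-1)/2\rfloor$. Since $\beta<2$, an edge joins $A$ and $A'$ with probability $\gtrsim\min\{1,(e^{\alpha\psi(k)}/n)^\alpha\}$. This gives the first term, and it finishes the proof if $n\le e^{\alpha\psi(k)}$.

Let $n>e^{\alpha\psi(k)}$. The maximum defining $\chi(k)$ is attained in $[ck,k/2]$, by $q>1$, $\psi'(0+)=\infty$ and scaling. So there are integers $t\le s\le(1-c)k$ with $t+s=k-2$ and $\psi(t)+q\psi(s)\ge\chi(k)-C$. We choose $\beta$ so close to $\alpha$ that $\beta\psi((1-c)k)\le\alpha\psi(k)$ for all $k$. Put $u=ne^{-\psi(s)}\ge e^{\psi(t)}$ and $N=ue^{\psi(t)}\le n$. The cubes containing $A$ and $A'$ have volumes $\lesssim N$ and $\lesssim n$, respectively.

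The slab contains at least $cN$ sites $z$ with $\|z-x\|\le N$. Each of them, independently and with probability $\gtrsim u^{1-\tau}$, has weight at least $u$ and is adjacent to both $A$ and $A'$. Hence
\[
\PP(d_G(x,y)\le k)\gtrsim\min\{1,Nu^{1-\tau}\}=\min\{1,e^{\psi(t)+q\psi(s)}n^{-q}\}.
\]
This gives the second term. \qed

\section{Upper Bounds for Graph Distances at $\tau=3$}\label{sec:upper}

The mechanism behind~\eqref{eq:Deltaeps} is as follows. At $\tau=3$, a ball of effective weight $W$ has a neighbour of weight about $W$. In $O(\log W)$ steps, this vertex reaches about $(W/u)^{1+\eps_\lambda}$ vertices of weight $u$. Each of those collects about $u^2$ vertices in the time that a ball needs to reach effective weight $u$. So the two times add, and the resulting effective weight is $(W^{1+\eps_\lambda}u^{1-\eps_\lambda})^{1/\alpha}$.

\begin{lemma}\label{lem:epslow}
We have $\eps_\lambda\ge\eps_*e^{-2\eps_*}$ for all $\lambda$, and $\eps_\lambda\to1$ as $\lambda\to\infty$.
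\end{lemma}

\begin{proof}
Fix a large $K$ and start at a point of $\cell(0,1)$. From $(x,z)$, move to the lightest neighbour $(x',z')$ with $z'\ge2z$ and $\|x-x'\|\le Kzz'$, if there is one. In the variable $\ell=\log(z'/z)\ge\log2$, these neighbours form a Poisson process of intensity $\eps_1e^{-\ell}d\ell$, where $\eps_1\uparrow\eps_*$ as $K\to\infty$. A step reveals nothing about heavier points. So the steps are i.i.d., with a defective density of at least $\eps_1e^{-\eps_1}e^{-\ell}$.

Define $\eps_2\ge\eps_1e^{-2\eps_1}$ by $\eps_22^{\eps_2}=\eps_1e^{-\eps_1}$. Multiplying the lower bound on the density by $e^{(1-\eps_2)\ell}$ turns it into a probability density. By the renewal theorem, the walk visits a weight in $[L,2L)$ with probability at least $cL^{-1+\eps_2}$ for large $L$. The weights at least double in each step, so the visit takes place in one of $O(1)$ cells. Thus $\eps_\lambda\ge\eps_2$, and we let $K\to\infty$.

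As $\lambda\to\infty$, with probability tending to one both $\cell(0,1)$ and $\cell(0,2)$ contain a point located in $[0,1/\sqrt d\,]^d$. Two such points are adjacent. So $\pi(2)\to1$, and~\eqref{eq:epslambda} applies.
\end{proof}

For the rest of this section, weights are multiplied by $\sqrt\kappa$, as in the definition of $\Gamma$.

\begin{lemma}[Descending Trees]\label{lem:tree}
Let $0<\eps<\eps_\lambda$. There is a power $L$ of $2^d$ with the following property. Let $u\le W\le e^u$ be powers of $L$ with $u$ large. Partition a cube of $W^2$ sites into small cubes of $u^2$ sites, and delete at most $u^2/\log u$ prescribed sites from each. With probability at least $c$, the remaining graph has a vertex of weight at least $W$ that is within $C\log W$ steps of vertices of weight at least $u$ in $c(W/u)^{1+\eps}$ different small cubes.
\end{lemma}

\begin{proof}
Take $\eps'\in(\eps,\eps_\lambda)$. There is a cell of some level $L_0$ that is connected to $\cell(0,1)$ with probability greater than $L_0^{-1+\eps'}$. This stays true if we allow only paths of bounded length in a large compact set. Concatenate $j$ rescaled copies of this event. By the Harris inequality, with probability at least $L_0^{j(\eps'-1)}$ a path of length $O(j)$ leads from $\cell(0,1)$ to a cell of level $L_0^j$, using weights in $[c,CL_0^j]$ and positions with $\|x\|\le CL_0^{2j}$.

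Rescale so that these paths have weights in $[1/L,1)$, where $L\asymp L_0^j$, and diameter at most $1/4$. Their last point then has weight at least $c$. It is therefore adjacent, with probability at least $c$, to any added root in $[0,1]^d$ of weight at least $1$. Divide $[0,1]^d$ into $L^2$ subcubes. Call a subcube a \emph{child} if it contains a point reached from the root in $O(j)$ steps through $[0,1]^d\times[1/L,1)$. Using $cL^2$ well-separated translates of the starting cell, we see that the expected number of children is at least $cL^{1+\eps'}$. Fix $j$ so that this is at least $2L^{1+\eps}$.

On the lattice, let $W_i=W/L^i$. At stage $i$ we have revealed the vertices of weight at least $W_i$. Some cubes of $W_i^2$ sites are \emph{alive}, each with a root of weight at least $W_i$. At stage $0$ the whole cube is alive with probability at least $c$. The cubes alive at stage $i+1$ are the children of those alive at stage $i$, defined using the weights in $[W_{i+1},W_i)$.

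Except with probability $W^2\kappa^u/u!=o(1)$, no small cube has more than $u$ vertices of weight at least $u$. As long as no violation has been revealed, deleted and revealed sites have density $o(1)$ in each living cube, and the other weights are i.i.d.\ conditioned to be below $W_i$. By convergence to $\Gamma$, the numbers of children then have conditional mean at least $L^{1+\eps}$. They are conditionally independent and at most $L^2$. If a violation is revealed, we continue with artificial children that have these properties. Thin the children so that the mean is exactly $L^{1+\eps}$. The population divided by $L^{(1+\eps)i}$ is then a martingale with bounded second moment. The Paley--Zygmund inequality, applied at $W_i=u$, finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $0<\eps<\eps_\lambda$ and $D>\Delta_\eps$. If $\eps>\alpha-1$, we also allow $D=1$. By Lemma~\ref{lem:epslow}, it suffices to show that w.h.p.\ $d_G(x,y)=O((\log n)^D)$. By~\eqref{eq:Deltaeps} and the equality case of H\"older's inequality, there are $a,b,\eta>0$ with
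\[
a-\eta>b,\qquad a^D+b^D<1,\qquad(1+\eps)(a-\eta)+(1-\eps)b>\alpha.
\]
Fix $\beta\in(\max\{2a,\alpha\},2)$. Let $\mathcal A_x(R,t)$ be the event that at least $R^\alpha$ vertices are reachable from $x$ in at most $t$ steps inside $x+[0,R^{\beta/d}]^d$. Because of the grid edges, it always holds for $t\ge dR^{\beta/d}$. Put $T(R)=K(\log R)^D$. We show that for all large $R$ and $K$, and all $t$,
\begin{equation}\label{eq:step}
\PP\big(\mathcal A_x(R^b,T(R^b))\big)\ge\tfrac12\ \Longrightarrow\ 
\PP\big(\mathcal A_x(R,t+T(R)-T(R^a))\big)\ge\PP\big(\mathcal A_x(R^a,t)\big)-\tfrac1R.
\end{equation}

Take powers $u\asymp R^b$ and $W\asymp R^{a-\eta}$ of $L$. Next to the cube of $\mathcal A_x(R^a,t)$, place a cube of volume $\asymp R^{2a}$, and divide it into $\asymp R^{2\eta}$ cubes of $W^2$ sites. Apply Lemma~\ref{lem:tree} to each of these, after setting aside a subcube of volume $\asymp u^2/\log u$ in every small cube.

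Consider a small cube that the tree reaches, and a site $z$ in the central part of the subcube set aside. With probability at least $c$, the event $\mathcal A_z(R^b,T(R^b))$ holds and one of its $R^{b\alpha}$ vertices is adjacent to the tree's vertex of weight at least $u$. So with probability at least $c$, a constant fraction of all such sites $z$ succeed. The root of the tree then reaches $c(W/u)^{1+\eps}u^2/\log u\ge R^\alpha$ vertices in $T(R^b)+C\log R$ steps.

On $\mathcal A_x(R^a,t)$, this root is adjacent to the set reached from $x$ with probability at least $cR^{a\alpha}(W/R^{2a})^\alpha\asymp R^{-\alpha\eta}$. The cubes are conditionally independent, so all of them fail with probability at most $\exp(-cR^{(2-\alpha)\eta})\le1/R$. Finally, $T(R^b)+C\log R\le T(R)-T(R^a)$ for large $K$. This proves~\eqref{eq:step} for $R\ge R_0$, where $R_0$ does not depend on $K$.

Choose $R_0$ large, and then $K$ so large that the grid edges give $\mathcal A_x(R,T(R))$ for $R\in[R_0^b,R_0]$. By induction, $\PP(\mathcal A_x(R,T(R)))\ge1-\sum_{j\ge0}R_0^{-a^{-j}}\ge1/2$ for all $R\ge R_0^b$. Now let $R=n^{1/\beta}$ and iterate~\eqref{eq:step}, starting with grid edges at a scale that tends to infinity slowly. We get $\mathcal A_x(R,2T(R))$ w.h.p., and likewise at $y$, with the cubes pointing away from each other. The two sets are joined by an edge with probability at least $1-\exp(-cR^{(2-\beta)\alpha})=1-o(1)$.
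\end{proof}

\section{Lower Bounds for Graph Distances at $\tau=3$}\label{sec:lower}

Throughout this section $\kappa=\lambda^{1/\alpha}$ is small in terms of $\alpha$ and $d$. We replace each weight $w$ by $\max\{1,\sqrt\kappa\,w\}$ and use $p_{vv'}=\min\{1,(w_vw_{v'}/\|v-v'\|)^\alpha\}$. This only adds edges. The new weight law $\mu$ has an atom at $1$ and density $2\kappa z^{-3}$ on $(1,\infty)$.

At $\tau=3$ a path may climb through many weight classes in few steps, and we cannot afford the factor $k^d$ from~\eqref{eq:count} at each class. We therefore control fast climbs separately.

\subsection{Valleys and fast climbs}
A self-avoiding path is \emph{taut} if $\|v-v'\|>w_vw_{v'}$ for any two non-consecutive vertices on it. Geodesics are taut, since otherwise $p_{vv'}=1$. A \emph{valley} is a taut path whose inner vertices are no heavier than either endpoint. Let $V_k(w)$ be the least number such that
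\[
\PP(\text{a valley of length $k$ joins $x$ and $y$}\mid w_x=w,\ w_y=w')\le V_k(w)\,p_{xy}
\]
for all $w'\ge w$ and $x\ne y$. Then $V_1=1$. For $k\ge2$ the left side vanishes unless $p_{xy}=(ww'/n)^\alpha$. In that case, for a vertex $z$ of weight $u\le w$,
\[
\sum_zp_{xz}p_{zy}\le Cwu\,(uw'/n)^\alpha+Cuw'\,(wu/n)^\alpha\le Cu^2(u/w)^{\alpha-1}p_{xy}.
\]
The heaviest inner vertex splits a valley into two valleys. Conditioning on its weight and applying the BKR inequality gives
\begin{equation}\label{eq:valley}
V_k(w)\le C\sum_{t=1}^{k-1}\int_{[1,w]}(u/w)^{\alpha-1}V_t(u)V_{k-t}(u)\,u^2\mu(du),\qquad C=C(\alpha,d).
\end{equation}
Put $\nu=(\alpha-1)/4$. By induction, $V_k\le C_k$. The same induction shows that
\begin{equation}\label{eq:deep}
\text{valleys with an inner weight at most $v$ contribute at most $C_k(v/w)^\nu$ to $V_k(w)$.}
\end{equation}
Indeed, either $u\le v$ or one of the two halves contains such a weight, so a factor $(v/u)^\nu$ may be inserted in~\eqref{eq:valley}.

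Call $(k,w)$ \emph{stable} if $V_j(u)\le\sqrt\kappa\,j^{-2}$ for all $2\le j\le k$ and $u\ge w$. Let $\eps_+=(1+2\sqrt\kappa)\eps_*$.

\begin{lemma}[Fast Climbs]\label{lem:climb}
Let $\min\{\eps_\lambda,\eps_+\}<\eps_0<1$. There are $C_0\ge1$ and $w_0$ such that $Q_k(w,U)\le C_0(w/U)^{1-\eps_0}$ for all $U$ and all stable $(k,w)$ with $w\ge w_0$.
\end{lemma}

\begin{proof}
A taut path from the root of length at most $k$ is \emph{rising} if its last vertex is heavier than all others. Its \emph{records} are the vertices that are heavier than all earlier ones. They cut the path into valleys. By the BKR inequality and stability, a given sequence of weighted sites is the record sequence of a rising path with probability at most $\prod(1+\sqrt\kappa)p_{vv'}$, where $v,v'$ are consecutive records.

Let $w$ be large. After summing over sites, a step from weight $u$ to weight $u'$ has intensity at most $\eps_+uu'^{-2}du'$. Requiring $\|v-v'\|\ge r$ gains a factor $C(uu'/r)^{\alpha-1}$. In particular, record sequences with $i$ steps that end at weight $we^\ell$ have intensity at most
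\begin{equation}\label{eq:records}
\eps_+^i\,\frac{\ell^{i-1}}{(i-1)!}\,e^{-\ell}d\ell,
\end{equation}
and the sum over $i$ is $\eps_+e^{-(1-\eps_+)\ell}d\ell$.

For $z=1,2,4,\dots$, consider the expected number of endpoints of rising paths with weight in $[zw,2zw)$. Let $\varrho(z)$ be its upper limit over stable pairs with $w\to\infty$. Let $\bar\eps\ge0$ be minimal with $\varrho(z)\le z^{-1+\bar\eps+o(1)}$. By~\eqref{eq:records}, $\bar\eps\le\eps_+$. We show that also $\bar\eps\le\eps_\lambda$. Fix a small $\eta>0$, and call an endpoint $y$ \emph{near} if $\|x-y\|\le z^{2+\eta}w^2$.

\emph{Near endpoints.} Fix $z$. We discard three kinds of paths in turn. Each changes the expectation by an arbitrarily small amount, uniformly over stable pairs with $w$ large.
\begin{itemize}
\item Paths with more than $J$ records or with a valley longer than $J$, by~\eqref{eq:records} and stability.
\item Paths with a weight below $w/J'$, by~\eqref{eq:deep}.
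\item Paths with an edge with $\|\cdot\|>J''w^2$, by counting paths. Here the length is bounded, and so are the expected degrees among weights in $[w/J',2zw]$.
\end{itemize}
After rescaling, the remaining paths lie in a compact set, so we may pass to $\Gamma$. The near part of $\varrho(z)$ is thus at most the expected number of points $(y,z')$ with $\|y\|\le z^{2+\eta}$ and $z'\in[z,2z)$ that are connected to an added point $(0,1)$. By invariance and the Mecke formula, this is at most $C$ times the expected number of connected pairs between $\cell(0,1)$ and $O(z^\eta)$ cells of level $z$ or $2z$. The number of points in a cell has all moments. By H\"older's inequality and~\eqref{eq:epslambda}, the near part is at most $Cz^\eta z^{(-1+\eps_\lambda)(1-\eta)}\le Cz^{-1+\eps_\lambda+2\eta}$.

\emph{Other endpoints.} Let $z$ be large. By~\eqref{eq:records}, paths with more than $\log^2z$ records contribute $O(z^{-2})$. On every other path, two consecutive records satisfy $\|v-v'\|\ge z^{2+\eta/2}w^2$. Let their weights be about $uw$ and $u'w$, with powers of two $u\le u'\le z$. Apply the BKR inequality to the rising path up to $v$ and to the later valleys. The contribution is at most
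\[
C\sum_{u\le u'\le z}\big(\mathbf 1_{u=1}+\varrho(u)\big)\frac u{u'}\Big(\frac{uu'}{z^{2+\eta/2}}\Big)^{\alpha-1}\Big(\frac{u'}z\Big)^{1-\eps_+}\le z^{-1+\bar\eps-\eta(\alpha-1)/2+o(1)},
\]
since $\eps_+<\alpha-1$. Therefore $\bar\eps\le\max\{\eps_\lambda+2\eta,\ \bar\eps-\eta(\alpha-1)/2\}$, and so $\bar\eps\le\eps_\lambda$.

\emph{Iteration.} As $\eps_0>\bar\eps$, there is a power of two $L>1$ with $\sum_{z\ge L}\varrho(z)(2z)^{1-\eps_0}\le1/2$. Let $\mathcal H$ be the set of vertices of weight at least $Lw$ that end a geodesic from the root of length at most $k$ whose other weights are below $Lw$. Then $\EE_w\sum_{v\in\mathcal H}(w_v/w)^{1-\eps_0}\le1$ for stable pairs with $w$ large. Indeed, weights above $zw$ contribute at most $C_Lz^{-\eps_0}$, by the intensity of the last step, and the finitely many other ranges are controlled by $\varrho$.

For $U>Lw$, the Markov property gives $Q_k(w,U)\le\EE_w\sum_{v\in\mathcal H}Q_k(w_v,U)$. The bound $Q_k(w,U)\le(Lw/U)^{1-\eps_0}$ is trivial for $U\le Lw$, and it follows in general by induction on $\lceil\log_L(U/w)\rceil$.
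\end{proof}

\subsection{The induction}
Fix
\[
\min\{\eps_\lambda,\eps_+\}<\eps_0<\eps\le2\eps_+,\qquad\theta=1-\eps,\qquad\tfrac{1+\Delta}2\le D<\Delta_\eps.
\]
Write $\langle a,b\rangle=(a^D+b^D)^{1/D}$. For $b>0$, the function $a\mapsto\langle a,b\rangle-a$ is strictly decreasing and at most $b^D/(Da^{D-1})$. By H\"older's inequality and $D<\Delta_\eps$, there is $\rho<1$ with
\begin{equation}\label{eq:holder}
(1+\eps)a+(1-\eps)b\le\rho\,\alpha\langle a,b\rangle\qquad(a,b\ge0).
\end{equation}
Put $\xi=\nu(1-\alpha/2)/10$ and
\[
f(k)=Ak^{1/D},\qquad\phi_k(w)=\exp\langle\log w,f(k)\rangle,\qquad W_k=e^{f(k)/\xi}.
\]
Call $(k,w)$ \emph{short} if $w\ge W_k$, and \emph{long} otherwise.

\begin{prop}\label{prop:ind}
Choose $\delta>0$ small, then $\eta>0$ small, and then $A$ large. Then for all $k\ge0$ and $w\ge1$:
\begin{itemize}
\item[(V)] $V_k(w)\le\sqrt\kappa\,k^{-2}\max\{1,W_k/w\}^\nu$ if $k\ge2$.
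\item[(Q)] $Q_k(w,U)\le C_0(\phi_k(w)/U)^\theta$ for all $U$.
\item[(F)] $F_k(w,U)\le e^{\eta f(k)}\phi_k(w)^\theta U^\eps$, for $U\ge w$ if $(k,w)$ is short, and for $U\ge\phi_k(w)^{1-\delta}$ if it is long.
\end{itemize}
\end{prop}

For small $\delta$, long pairs satisfy $\phi_k(w)^{1-\delta}\ge w$. Since $\phi_k(w)\le we^{f(k)}$ and $F_k$ is nondecreasing in $U$, (F) implies
\begin{equation}\label{eq:crude}
F_k(w,U)\le e^{2f(k)}w^\theta U^\eps\qquad(U\ge w).
\end{equation}

\begin{proof}
The case $k=0$ is trivial. We assume all three statements for smaller values of $k$ and prove them in the order given. The constants $c,C$ do not depend on $A$. Write $\phi=\phi_k(w)=e^m$.

\smallskip
\emph{Step 1: (V).} We begin with a rough bound. Suppose that all weights are capped at the root weight $w$. By~\eqref{eq:count} and~\eqref{eq:crude},
\[
\EE_wR_{k-1}^\alpha\le w^\alpha+Ck^C\sum_{u<2w}u^{\alpha-2}F_{k-1}(w,2w)F_{k-1}(u,2w)\le Ck^Ce^{4f(k)}w^\alpha.
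\]
A valley between weights $w\le w'$ survives if all other weights are capped at $w$. Applying~\eqref{eq:twopoint} in the capped model gives $V_k(w)\le Ck^Ce^{8f(k)}\le e^{9f(k)}$.

If $w\le W_{k/2}$, then $(W_k/w)^\nu\ge e^{10f(k)}$, because $2^{-1/D}\le\alpha/2$. So the rough bound gives (V) for large $A$.

If $w>W_{k/2}$, we use~\eqref{eq:valley}. One of $t$ and $k-t$ is at most $k/2$, so for $u\le w$,
\[
V_t(u)V_{k-t}(u)\le t^{-2}(k-t)^{-2}(w/u)^{2\nu}\max\{1,W_k/w\}^\nu.
\]
Moreover, $\int_{[1,w]}(u/w)^{2\nu}u^2\mu(du)\le W_1^{-2\nu}+\kappa/\nu$. This gives (V) with $C(\alpha,d)(W_1^{-2\nu}+\kappa)$ in place of $\sqrt\kappa$, which suffices for small $\kappa$ and large $A$.

In particular, short pairs $(j,w)$ with $j\le k$ are stable and satisfy the bound of Lemma~\ref{lem:climb}.

\smallskip
\emph{Step 2: (Q).} We may assume that $U\ge\phi$ and, by Lemma~\ref{lem:climb}, that $(k,w)$ is long. Put $U'=U\phi^{-\delta}\ge w$. On a geodesic to a vertex of weight at least $U$, consider the first vertex of weight greater than $U'$. By~\eqref{eq:count} and the Markov property,
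\begin{equation}\label{eq:cross}
Q_k(w,U)\le Ck^d\sum_{t+s+r=k-1}\ \sum_{u>U'}u^{-2}F_t(w,U')F_s(u,u)Q_r(u,U).
\end{equation}
Fix a summand. Put $a=\log\phi_t(w)$, $\ell=\log u\ge(1-\delta)m$ and $g_j=\langle\ell,f(j)\rangle-\ell$. Then $f(s)^D+f(r)^D\le m^D-a^D$, and (F) gives $F_t(w,U')\le e^{\eta f(k)+\theta a}U'^{\eps}$.

Suppose first that $(s,u)$ and $(r,u)$ are both short. By (F) and Lemma~\ref{lem:climb}, the summand is at most
\[
Ce^{2\eta f(k)}\,e^{\theta(a+g_s)}\,U^{-\theta}\,\phi^{-\delta(\eps-\eps_0)}(U'/u)^{\eps_0}.
\]
If $\ell\ge a$, then $a+g_s\le\langle a,f(s)\rangle\le m$. If $\ell<a$, then $a-\ell\le\delta m$ and $f(s)^D\le D\delta m^D$. The derivative of $z\mapsto\langle z,f(s)\rangle-z$ on $[\ell,a]$ is then $O(\delta)$, so $a+g_s\le(1+C\delta^2)m$. We choose $\delta$ so that $C\delta^2\le\delta(\eps-\eps_0)/2$.

Suppose next that one of the two pairs is long. By (Q) and $F_s(u,u)\le e^{\eta f(k)}\phi_s(u)$, the summand is at most
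\[
Ce^{2\eta f(k)}\,e^{\theta a+g_s+g_r}\,U^{-\theta}(U'/u)^{\eps}.
\]
Now $m^D-a^D\ge(\xi m/2)^D$. So there is $c_1>0$, depending only on $\alpha$, such that $m-a\ge c_1m$ and
\[
g_s+g_r\le\frac{m^D-a^D}{D\ell^{D-1}}\le(1-\delta)^{1-D}\int_a^m(z/m)^{D-1}dz\le(1-c_1)(m-a)
\]
for small $\delta$. As $\kappa$ is small, $\eps\le c_1/2$. Hence $\theta a+g_s+g_r\le\theta m-c_1^2m/2$.

In both cases the summand is at most $Ce^{2\eta f(k)}\phi^{-c_2}(\phi/U)^\theta(U'/u)^{\eps_0}$, with $c_2>0$ independent of $\eta$ and $A$. Take $\eta\le c_2/4$. Since $\phi\ge e^{f(k)}$, \eqref{eq:cross} gives (Q) for large $A$.

\smallskip
\emph{Step 3: (F).} Fix $t+s<k$ and a class $u=e^\ell$. Put
\[
Z=Z_{t,s}(u),\quad a=\log\phi_{t+1}(w),\quad\sigma=f(s),\quad b=\langle\ell,\sigma\rangle,\quad\Xi=k^de^{\eta(f(t)+f(s))}.
\]
Note that $\langle a,\sigma\rangle\le m$. We claim that for some $c_0>0$ that does not depend on $\delta,\eta,A$,
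\begin{equation}\label{eq:class}
u\,\EE_wZ^{1/\alpha}\le C\,\Xi^{1/\alpha}\big(\phi^\theta u^\eps+\phi^{1-c_0}\mathbf 1\{(k,w)\text{ long},\ u\le\phi\}\big).
\end{equation}

On $\{M_{t+1}\le e^h\}$ we have $Z=Z_{t,s}(u;e^h,e^h)$. For $h\ge a$, \eqref{eq:count} and (F) therefore give
\[
\EE_w[Z;\,M_{t+1}\le e^h]\le C\,\Xi\,e^{\theta(a-h)+\zeta(h)},\qquad\zeta(h)=h-2\ell+\theta b+\eps\max\{h,b\}.
\]
We use $\EE[Z^{1/\alpha};E]\le\PP(E)^{1-1/\alpha}\EE[Z;E]^{1/\alpha}$. By (Q), the event $\{e^h<M_{t+1}\le e^{h+1}\}$ contributes at most $C\Xi^{1/\alpha}e^{\theta(a-h)+\zeta(h)/\alpha}$ to $\EE_wZ^{1/\alpha}$. This decays geometrically in $h$, because $(1+\eps)/\alpha<\theta$. We sum over $h=h_0,h_0+1,\dots$, where $h_0=\max\{a,2\ell-b\}$, and treat $\{M_{t+1}\le e^{h_0}\}$ separately.

\emph{Case $h_0>a$.} Here $\zeta(h_0)=0$. Also $\ell>a$, so $b-\ell\le m-a$, which means $a-h_0\le m-\ell$. On $\{M_{t+1}\le e^{h_0}\}$ we use $\PP_w(Z\ge1)\le Q_k(w,u/2)\le Ce^{\theta(m-\ell)}$ in H\"older's inequality. Altogether $\EE_wZ^{1/\alpha}\le C\Xi^{1/\alpha}e^{\theta(m-\ell)}$, which gives~\eqref{eq:class}.

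\emph{Case $h_0=a$.} We bound the probability of $\{M_{t+1}\le e^a\}$ by $1$ and obtain $u\,\EE_wZ^{1/\alpha}\le C\Xi^{1/\alpha}e^{\Phi(\ell)}$, where
\[
\Phi(\ell)=\ell+\tfrac1\alpha\big(a-2\ell+\theta\langle\ell,\sigma\rangle+\eps\max\{a,\langle\ell,\sigma\rangle\}\big).
\]
This case corresponds to $\ell\in[0,\ell_1]$, where $\ell_1\ge a$ solves $2\ell_1-\langle\ell_1,\sigma\rangle=a$. The function $\Phi$ is convex, so it suffices to check the endpoints. At the right endpoint,
\[
\Phi(\ell_1)=\ell_1=a+\big(\langle\ell_1,\sigma\rangle-\ell_1\big)\le\langle a,\sigma\rangle\le m,
\]
and the first inequality is strict if $\sigma>0$.

If $\sigma\le\xi a$, then $\Phi(0)\le(1+\eps+\xi)m/\alpha\le\theta m$. Hence $\Phi(\ell)\le\theta m+\eps\ell$ on $[0,\ell_1]$. If $\sigma>\xi a$, then $(k,w)$ is long. Inequality~\eqref{eq:holder}, applied with the larger of $a,\sigma$ first, gives $\Phi(0)\le\rho m$. By homogeneity and compactness, $\ell_1\le(1-c_0)\langle a,\sigma\rangle$ for some $c_0\in(0,1-\rho]$. Hence $\Phi\le(1-c_0)m$ on $[0,\ell_1]$. This proves~\eqref{eq:class}.

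Finally, $R_k^U\le w+\sum_{t,s,u}\min\{u,U\}Z_{t,s}(u)^{1/\alpha}$ and $\sum_u\min\{1,U/u\}u^\eps\le CU^\eps$. If $(k,w)$ is long, there are at most $Cf(k)$ classes $u\le\phi$, and $\phi^{1-c_0}\le\phi^\theta U^\eps$ provided $\delta\le c_0$. Since $f(t)+f(s)\le2^{1-1/D}f(k)$, we obtain
\[
F_k(w,U)\le Ck^Cf(k)\exp\big(\eta f(k)\,2^{1-1/D}/\alpha\big)\,\phi^\theta U^\eps.
\]
As $D<\Delta$, we have $2^{1-1/D}<\alpha$. So (F) holds for large $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For $U\ge w$, (Q) and~\eqref{eq:crude} give
\[
\PP_w(R_k>U)\le Q_k(w,U)+F_k(w,U)/U\le Ce^{2f(k)}(w/U)^\theta.
\]
Hence $\EE R_k^{\theta'}\le Ce^{2f(k)}$ for $0<\theta'<\theta$. Using $\min\{1,z^\alpha\}\le z^{\theta'}$ in~\eqref{eq:twopoint}, we get
\[
\PP(d_G(x,y)\le k)\le Ck^Ce^{4f(k)}n^{-\theta'}.
\]
Let $\eps_1$ be slightly larger than $\min\{\eps_\lambda,\eps_+\}$, and choose $\eps_0<\eps<\eps_1$, $D=\Delta_{\eps_1}$ and $\theta'=1-\eps_1$. This proves the tail bound with parameter $\eps_1$, and hence with every larger parameter.

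In particular, w.h.p.\ $d_G(x,y)\ge(\log n)^{\Delta_{\eps_+}-o(1)}$. Comparison with Theorem~\ref{thm:C} shows that $\eps_\lambda\le\eps_+$. Together with Lemma~\ref{lem:epslow}, this gives $\eps_\lambda=(1+o(1))\eps_*$.
\end{proof}

\appendix
\section{On the Power of $|x-y|$ in the Tail Bound of~\cite{LLPS}}

The main theorem of~\cite{LLPS} is stated with the factor $|x-y|^{-\alpha d}$ for all $\tau>3$. When $\alpha\ge\tau-2$, its proof replaces $\alpha$ by $\alpha'=\tau-2-\eps$ and yields $|x-y|^{-\alpha'd}$, as written in~\eqref{eq:LLPS}. For $\alpha>\tau-2$ the stronger factor cannot hold, because Theorem~\ref{thm:A} gives $\PP(d_G(x,y)\le2)\ge c|x-y|^{-(\tau-2)d}$. The correct power is $\min\{\alpha,\tau-2\}\,d$. This does not affect the bounds on typical distances in~\cite{LLPS}.

\end{document}
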